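\documentclass[twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\wbar}{\overline w}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Sign changes and the test graph property of stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
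The stable Kneser graph $SG_{n,k}$ has chromatic number $k+2$.
Schultz proved that it is a homotopy test graph if $k\le2$ or if $k=4$
and $n$ is even, and that it is not one if $k\notin\{0,1,2,4,8\}$ and
$n$ is large.  We give a short proof of both results.  It is based on
an elementary lemma about sign changes of functions on a cycle and on
one identity for Stiefel-Whitney classes of representations of~$O(2)$.

The proof shows that $n\ge k^2(k+1)$ is large enough, and it needs no
exceptions for $k=4$ and $k=8$.  In this range $SG_{n,k}$ is a homotopy
test graph if and only if $k\le2$, or $k=4$ and $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Lov\'asz's solution of Kneser's problem \cite{lovasz} showed that the
connectivity of a space attached to a graph can bound its chromatic
number from below.  Building on a second solution by B\'ar\'any
\cite{barany}, Schrijver singled out the following graphs.

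\begin{defn}
Let $n\ge1$, $k\ge0$ and $m=2n+k$.  A subset of $\Z_m$ is \emph{stable}
if it contains no pair $\{j,j+1\}$.  The vertices of the \emph{stable
Kneser graph} $SG_{n,k}$ are the stable sets with $n$ elements, and its
edges join disjoint sets.
\end{defn}

We take two facts about these graphs from the literature.

\begin{thm}[Schrijver \cite{schrijver}]\label{thm:schrijver}
The graph $SG_{n,k}$ has chromatic number $k+2$.  It is vertex
critical: deleting any vertex lowers the chromatic number.
\end{thm}

\begin{thm}[Braun \cite{braun}]\label{thm:braun}
For $n\ge2$ and $k\ge1$, the action of the dihedral group $D_{2m}$ on
$\Z_m$ induces an isomorphism $D_{2m}\cong\Aut(SG_{n,k})$.
\end{thm}

Babson and Kozlov \cite{bk1} studied bounds of Lov\'asz's kind in terms
of the complexes $\Hom(T,G)$, which we recall in
Section~\ref{sec:complexes}.

\begin{defn}
We call $T$ a \emph{homotopy test graph} if $\chi(G)\ge\chi(T)+r$
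whenever $G$ is a loopless graph, $r\ge0$, and $\Hom(T,G)$ is
$(r-1)$-connected.
\end{defn}

The complete graphs $SG_{1,k}$ and the odd cycles $SG_{n,1}$ have this
property \cite{bk1,bk2}.  Hoory and Linial \cite{hl} found the first
graph which lacks it.  Schultz \cite{sg} proved that $SG_{n,2}$ and
$SG_{2s,4}$ are homotopy test graphs.  He also proved that for
sufficiently large~$n$ the graph $SG_{n,k}$ is not one if
$k\notin\{0,1,2,4,8\}$, or if $k=8$ and $n$ is odd.  For
$k\equiv3\pmod4$ he later gave a combinatorial proof, which works for
all $n\ge2$ \cite{paths}.

\subsection{Short overview}
We give a shorter proof of these results of \cite{sg}.  The plan is
still that of Schultz.  One compares $SG_{n,k}$ with the unit sphere of
a $(k+1)$-dimensional representation $W$ of $D_{2m}$ and asks into which
trivial bundles the vector bundle associated with $W$ embeds.  The
savings lie in the three steps which make up most of the work in
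\cite{sg}: the comparison, the calculation of characteristic classes,
and the passage from a bundle embedding to a graph.

We use no oriented matroids, no passage to a continuous limit and no
description of the cohomology rings of dihedral groups.  Apart from
Theorems \ref{thm:schrijver} and~\ref{thm:braun}, on which \cite{sg}
also relies, we quote only the nerve theorem and textbook facts on
vector bundles.

\subsection{Detailed overview and results}
In Section~\ref{sec:action} we realize $W$ as the space of functions on
$\Z_m$ with frequencies $n,\dots,m-n$.  A product of sines then yields
both directions of the comparison.  In particular, the limiting
argument of \cite[Sec.~9]{sg} is replaced by the Cauchy--Schwarz
inequality.  Section~\ref{sec:bundles} states the facts on bundles that
we need.  In Section~\ref{sec:sw} we observe that $W$ extends to $O(2)$
after adding at most one line.  This gives a single formula for its
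Stiefel-Whitney classes, from which we recover:

\begin{thm*}[\ref{thm:test}]
If $k\le2$, or if $k=4$ and $n$ is even, then $SG_{n,k}$ is a homotopy
test graph.
\end{thm*}

For all other parameters the same formula exhibits a small
representation which is complementary to $W$ as far as low-dimensional
Stiefel-Whitney classes can tell.  This takes the place of the case by
case inversion of power series in \cite[Sec.~10]{sg}.  In
Section~\ref{sec:construction} we turn the resulting bundle embedding
into a graph.  At this point \cite{sg} invokes theorems of Dochtermann
\cite{doch} and of Dochtermann and Schultz \cite{ds} on iterated
barycentric subdivisions.  We use a cubical grid, for which the required
statement has a brief direct proof.  The outcome is:

\begin{thm*}[\ref{thm:not-test}]
Let $k\ge3$ and $n\ge k^2(k+1)$, with $n$ odd if $k=4$.  Let $r+1$ be
the largest power of two not exceeding~$k$.  Then there is a finite
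graph $G$ such that $\Hom(SG_{n,k},G)$ is $(r-1)$-connected and
$\chi(G)<k+r+2$.  Hence $SG_{n,k}$ is not a homotopy test graph.
\end{thm*}

This contains the negative results of \cite{sg}, where no bound on $n$
is obtained.  It also covers the two families left undecided there,
$k=4$ with $n$ odd and $k=8$ with $n$ even.  We know of no earlier
treatment of these.

\section{Graphs, complexes and group actions}\label{sec:complexes}
We write $t\sim t'$ for adjacent vertices.  Auxiliary graphs may have
loops.  In a product of graphs, two vertices are adjacent if they are
adjacent in both coordinates.  All groups act from the left.

\subsection{Hom complexes}
An element of $\Hom(T,G)$ assigns to each $t\in V(T)$ a non-empty set
$\phi(t)\subset V(G)$, in such a way that for $t\sim t'$ every member of
$\phi(t)$ is adjacent to every member of $\phi(t')$.  We call
$\bigcup_t\phi(t)$ the \emph{image} of~$\phi$.  The set $\Hom(T,G)$ is
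ordered by pointwise inclusion, and topological terms refer to its order
complex.  It is functorial in both arguments.

For finite $T$ and $G$ this space is a subdivided union of products of
simplices.  Its points can thus be written as families
$(z_t)_{t\in V(T)}$ of probability vectors on $V(G)$ whose supports form
an element of the poset.  An automorphism $\gamma$ of $T$ acts by
$(\gamma z)_{\gamma t}=z_t$.

We use that pointwise comparable maps of posets are homotopic.  We also
use the \emph{nerve theorem} \cite[Thm.~10.6]{bjorner}: if a finite
simplicial complex is covered by subcomplexes all of whose non-empty
intersections are contractible, then it is homotopy equivalent to the
nerve of the cover.

\subsection{Free actions}
Let $\Gamma$ be a finite group, $r\ge0$ and
$\Lambda=\Gamma\times\{0,\dots,r\}$.  The subsets of $\Lambda$ which
meet each $\Gamma\times\{i\}$ at most once are the faces of the
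$(r+1)$-fold join $\Gamma*\dots*\Gamma$.  By radial projection we
realize this complex as
\[
E_r\Gamma=\{x\in[0,1]^\Lambda\colon
\text{$\supp x$ is a face and $\norm x_\infty=1$}\}.
\]
It is an $r$-dimensional, $(r-1)$-connected free $\Gamma$-complex, and
so it maps equivariantly to every $(r-1)$-connected $\Gamma$-space.  For
$\gamma\ne1$ the supports of $x$ and $\gamma x$ are disjoint, whence
\begin{equation}\label{eq:far}
\norm{x-\gamma x}_\infty=1.
\end{equation}
We put $B_r\Gamma=E_r\Gamma/\Gamma$.  Cohomology has coefficients in
$\Z_2$ unless stated otherwise.  A classifying space $B\Gamma$ arises
from $B_r\Gamma$ by attaching cells of dimension greater than~$r$, so
$H^r(B\Gamma)\to H^r(B_r\Gamma)$ is injective.

\section{A representation of the dihedral group}\label{sec:action}
From now on $m=2n+k$.  We regard $D_{2m}$ as the subgroup of $O(2)$
generated by the rotation $\sigma$ of $\C$ through $2\pi/m$ and by
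complex conjugation~$\rho$.  It acts on $\Z_m$ by $\sigma j=j+1$ and
$\rho j=-j$.  Hence it acts on $SG_{n,k}$, and by permuting coordinates
on the Euclidean space $\R^{\Z_m}$.  For $l\in\frac12\Z$ and $j\in\Z$
let $e_l(j)=\exp(2\pi ilj/m)$.  For integral $l$ this is a function
on~$\Z_m$.

\begin{defn}
Let $W\subset\R^{\Z_m}$ consist of the real-valued functions in the
complex span of $e_n,e_{n+1},\dots,e_{m-n}$.
\end{defn}

The space $W$ is $D_{2m}$-invariant and has dimension $k+1$.  Its
orthogonal complement consists of the real-valued functions in the span
of the $e_l$ with $l\in\Z$, $\abs l<n$.

\begin{lem}\label{lem:sign}
Let $f\colon\Z_m\to\{\pm1\}$, and let $A$ be the set of those
$a\in\{0,\dots,m-1\}$ for which $f(a)\ne f(a+1)$.
\begin{enumerate}
\item If $\abs A<2n$, then $f=\sign g$ for some $g\in W^\perp$.
\item If $\abs A=2n$, then $f=\sign g$ for some $g\in W$.
\end{enumerate}
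\end{lem}

\begin{proof}
For $I\subset\{0,\dots,m-1\}$ and $j\in\Z$ put
\[
g_I(j)=\prod_{a\in I}\sin\frac{\pi(j-a-\frac12)}m .
\]
This is never zero, and it changes sign between $j$ and $j+1$ exactly
if $j\in I+m\Z$.  Expanding the product shows that $g_I$ is a linear
combination of the $e_l$ with $l=-\abs I/2,-\abs I/2+1,\dots,\abs I/2$.
Since $\abs A$ is even, one of $\pm g_A$ proves~(1).  In (2) the
complement $I$ of $A$ has $k$ elements, and as $e_{m/2}(j)=(-1)^j$, one
of $\pm e_{m/2}\,g_I$ will do.
\end{proof}

The first half gives Schrijver's form of Gale's lemma \cite{schrijver}.
The argument is the classical one for the Sturm--Hurwitz theorem on
zeros of Fourier series.

\begin{cor}\label{cor:gale}
Every non-zero $p\in W$ is positive on some stable set with $n$
elements.
\end{cor}

\begin{proof}
Let $f=1$ where $p>0$ and $f=-1$ elsewhere.  Every $g$ with
$\sign g=f$ has $\langle p,g\rangle>0$ and so is not in $W^\perp$.
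Therefore $f$ changes sign at least $2n$ times.  Choose one point from
each of $n$ maximal arcs on which $f=1$.
\end{proof}

The second half lets us represent adjacent vertices by almost opposite
vectors.

\begin{prop}\label{prop:vectors}
Let $\mu=\sqrt{(k+1)/m}$.  There is a $D_{2m}$-equivariant map
$V(SG_{n,k})\to W$, $S\mapsto v_S$, such that
\[
\norm{v_S}\ge1/\mu\quad\text{for all $S$},\qquad
\norm{v_S+v_{S'}}\le2k\mu\quad\text{for $S\sim S'$}.
\]
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto~$W$.  It commutes with
$D_{2m}$ and has trace $k+1$, so all its diagonal entries equal $\mu^2$.
Thus $P$ sends each standard basis vector to a vector of length~$\mu$,
and $\abs{p(j)}\le\mu$ for every unit vector $p\in W$ and every~$j$.

Let $f_S$ be $1$ on $S$ and $-1$ elsewhere, and put $v_S=Pf_S$.  If
$S\sim S'$, then $f_S+f_{S'}$ equals $-2$ at $k$ points and vanishes at
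the others.  This gives the second inequality.  Since $S$ is stable,
$f_S$ changes sign exactly $2n$ times.  By Lemma~\ref{lem:sign} it is
the sign of a unit vector $p\in W$, and
\[
1=\sum_jp(j)^2\le\mu\sum_j\abs{p(j)}=\mu\langle p,f_S\rangle
=\mu\langle p,v_S\rangle\le\mu\norm{v_S}.\qedhere
\]
\end{proof}

\begin{rem}
Up to the choice of coordinates, $W$ is the representation $W_{n,k}$ of
\cite{sg}, and $S\mapsto v_S/\norm{v_S}$ is the homomorphism to a Borsuk
graph defined there.  Our contribution is the estimate.
\end{rem}

\section{Vector bundles}\label{sec:bundles}
An orthogonal representation $V$ of a group $\Gamma$ defines a vector
bundle over $B\Gamma$.  We denote its total Stiefel-Whitney class by
$w(V)$ and write $w(V)^{-1}=\sum_r\wbar_r(V)$.  For finite $\Gamma$, the
restriction of this bundle to $B_r\Gamma$ is
$\xi_r(V)=(E_r\Gamma\times V)/\Gamma$.

We need the following standard facts, in which $B$ is a finite
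CW~complex.
\begin{enumerate}
\item[(B1)] The restriction from $H^*(BO(2))$ to the cohomology of the
subgroup of diagonal matrices is injective \cite[\S7]{ms}.
\item[(B2)] Let $m$ be even and $C_m=\langle\sigma\rangle$.  Let
$\nu\in H^1(BC_m)$ be the non-zero class and $u\in H^2(BC_m)$ the second
Stiefel-Whitney class of the standard representation on~$\C$, which is
the reduction of a generator of $H^2(BC_m;\Z)$.  Then $u^i\ne0$ and
$\nu u^i\ne0$ for all $i\ge0$ \cite[Ex.~3.41]{hatcher}.
\item[(B3)] If $\xi$ is a bundle of rank $N$ over $B$, then its
projective bundle has the cohomology ring
$H^*(B)[\theta]/\bigl(\sum_iw_i(\xi)\theta^{N-i}\bigr)$, where $\theta$
is $w_1$ of the tautological line bundle \cite[Chap.~17]{huse}.
\item[(B4)] A stably trivial bundle over $B$ of rank greater than
$\dim B$ is trivial \cite[Lemma~3.5]{km}.
\item[(B5)] Let $r=\dim B$ be odd and $\zeta$ a bundle of rank $N>r$
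over~$B$.  Whether $\zeta$ has $N-r+1$ pointwise independent sections
depends only on $w(\zeta)$.  For $r=1$ the condition is $w_1(\zeta)=0$.
For $r\ge3$ the only obstruction is the Bockstein of $w_{r-1}(\zeta)$ in
$H^r(B;\widetilde\Z)$, where $\widetilde\Z$ denotes the integers twisted
by $w_1(\zeta)$; see \cite[\S38.8]{steenrod} and \cite[\S12]{ms}.
\end{enumerate}

\begin{lem}\label{lem:embed}
Let $r=\dim B$ be odd and $k\ge1$.  Let $\xi$ be a Euclidean bundle of
rank $k+1$ and $\eta$ a bundle of rank less than $r$ over $B$, with
$w(\xi)w(\eta)=1$.  Then there is a fibrewise linear isometric embedding
of $\xi$ into $B\times\R^{k+r}$.
\end{lem}

\begin{proof}
Choose $\zeta$ of rank $N>r$ with $\xi\oplus\zeta$ trivial.  Then
$w(\zeta)=w(\eta)$.  The bundle of rank $N$ obtained by adding a trivial
bundle to $\eta$ has $N-r+1$ independent sections, so by (B5) the same
holds for~$\zeta$.  Let $\zeta'\subset\zeta$ be a complement of their
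span.  Then $\xi\oplus\zeta'$ is stably trivial of rank $k+r$, hence
trivial by~(B4).  Extend the metric of $\xi$ to this sum and
orthonormalize a trivialization.
\end{proof}

\section{The Stiefel-Whitney classes of \texorpdfstring{$W$}{W}}\label{sec:sw}
For $l\ge0$ let $\lambda_l$ be the real representation of $O(2)$ on $\C$
in which the rotation through $\varphi$ multiplies by $\exp(il\varphi)$
and $\rho$ conjugates.  Put $\alpha=w_1(\lambda_1)=w_1(\det)$ and
$u=w_2(\lambda_1)$, and use the same letters for the restrictions of
these classes to subgroups.  The action of the diagonal matrices on
$\lambda_l$ depends only on the parity of~$l$.  Since
$\lambda_0=\R\oplus\det$, it follows from (B1) that
\[
w(\lambda_l)=\begin{cases}1+\alpha,&\text{$l$ even},\\
1+\alpha+u,&\text{$l$ odd}.\end{cases}
\]
The map
\[
\bigoplus_{l=n}^{\lfloor m/2\rfloor}\lambda_l\to W,\qquad
(z_l)\mapsto\sum_l\operatorname{Re}(\overline{z_l}\,e_l)
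\]
is $D_{2m}$-equivariant and surjective.  Its kernel $\kappa$ is zero for
odd~$k$.  For even $k$ it is the imaginary axis in $\lambda_{m/2}$, on
which $\sigma$ acts by~$-1$.  Let $a$ and $b$ be the numbers of even and
of odd integers among $n,\dots,n+\lfloor k/2\rfloor$.  Then
\begin{equation}\label{eq:w}
w(W)\,w(\kappa)=(1+\alpha)^a(1+\alpha+u)^b\in H^*(BD_{2m}).
\end{equation}

\begin{prop}\label{prop:complement}
Let $k\ge3$, with $n$ odd if $k=4$.  Let $q$ be the power of two with
$2q\le k<4q$, and let $r=2q-1$.  Then the bundle $\xi_r(W)$ over
$B_rD_{2m}$ embeds isometrically into the trivial bundle of rank $k+r$.
\end{prop}

\begin{proof}
We have $a+b=\lfloor k/2\rfloor+1$, so $q+1\le a+b\le2q$.  As
$\abs{a-b}\le1$, this gives $a,b\le q$, and we can form the
representation
\[
U=\kappa\oplus{\det}^{\oplus(q-a)}\oplus\lambda_1^{\oplus(q-b)} .
\]
By \eqref{eq:w},
\[
w(W)\,w(U)=\bigl((1+\alpha)(1+\alpha+u)\bigr)^q
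=1+(\alpha^2+u+\alpha u)^q,
\]
which restricts to $1$ on $B_rD_{2m}$ because $r<2q$.  Our assumptions
give $b\ge1$ for odd $k$ and $b\ge2$ for even~$k$, that is,
$b>\dim\kappa$.  Hence
\[
\dim U=3q-(a+b)-(b-\dim\kappa)\le2q-2<r,
\]
and Lemma~\ref{lem:embed} applies with $\eta=\xi_r(U)$.
\end{proof}

\section{Lower bounds for the chromatic number}\label{sec:test}
The next criterion is due to Schultz \cite[Sec.~8]{sg} and goes back to
his treatment of odd cycles in \cite{loop}.  We prove it by writing down
the relevant odd map.

\begin{prop}\label{prop:test}
Let $\Gamma$ be a subgroup of $D_{2m}$ and $r\ge0$, and assume that
$\wbar_r(W)$ is non-zero in $H^r(B\Gamma)$.  If $G$ is a loopless graph
and $\Hom(SG_{n,k},G)$ is $(r-1)$-connected, then $\chi(G)\ge k+r+2$.
\end{prop}

\begin{proof}
A colouring $G\to K_c$ gives equivariant maps
\[
E_r\Gamma\to\Hom(SG_{n,k},G)\to\Hom(SG_{n,k},K_c).
\]
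Write the composite as $x\mapsto(z_S(x))_S$, with probability vectors
$z_S(x)\in\R^c$.  For a unit vector $p\in W$ put
\[
F(x,p)=\sum_{S\in V(SG_{n,k})}
\Bigl(\prod_{j\in S}\max\{p(j),0\}\Bigr)z_S(x).
\]
Then $F(\gamma x,\gamma p)=F(x,p)$ for $\gamma\in\Gamma$.  The vectors
$F(x,p)$ and $F(x,-p)$ are non-negative, and they are non-zero by
Corollary~\ref{cor:gale}.  Their supports are disjoint, since a set on
which $p$ is positive is disjoint from one on which it is negative.  So
$F(x,p)-F(x,-p)$ is non-zero in $\R^c/\R\one$, where
$\one=(1,\dots,1)$.

This difference is odd in~$p$.  It therefore defines a nowhere vanishing
section of the sum of $c-1$ copies of the tautological line bundle over
the projective bundle of $\xi=\xi_r(W)$, and the top class
$\theta^{c-1}$ of that sum is zero.  By (B3),
\[
\theta^{c-1}=Q(\theta)\sum_iw_i(\xi)\theta^{k+1-i}
\quad\text{in $H^*(B_r\Gamma)[\theta]$},
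\]
with $Q$ homogeneous of total degree $c-k-2$.  Substituting $\theta=1$
shows that $w(\xi)^{-1}=Q(1)$ has no terms of degree above $c-k-2$.  Its
term of degree $r$ is the restriction of $\wbar_r(W)$, which is
non-zero.  Thus $r\le c-k-2$.
\end{proof}

\begin{thm}\label{thm:test}
If $k\le2$, or if $k=4$ and $n$ is even, then $SG_{n,k}$ is a homotopy
test graph.
\end{thm}

\begin{proof}
It suffices to name a subgroup $\Gamma$ on which no $\wbar_r(W)$
vanishes.  For $k=1$ take $\Gamma=\langle\rho\rangle$.  There
$W=\R\oplus\det$, so $\wbar_r(W)=\alpha^r\ne0$ in
$H^*(B\Gamma)=\Z_2[\alpha]$.

In the other cases $m$ is even and $b=1$; for $k=0$ we arrange this by
taking $n=1$, as we may since $SG_{n,0}\cong K_2$ for all~$n$.  Take
$\Gamma=C_m$.  There $\alpha=0$ and $w(\kappa)=1+\nu$, so \eqref{eq:w}
gives $w(W)^{-1}=(1+\nu)\sum_{i\ge0}u^i$.  By (B2) this is non-zero in
every degree.
\end{proof}

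\section{Construction of counterexamples}\label{sec:construction}
\subsection{Families of colourings of a vertex critical graph}
The following is a variant of \cite[Thm.~10.1]{sg}.  The twisted product
and the lifting argument in its proof come from \cite{ds}, and the
covering by stars comes from \cite{doch}.  The use of a grid allows us
to contract the stars by a formula.

\begin{prop}\label{prop:realize}
Let $T$ be a finite vertex critical graph with at least one edge,
$\Gamma=\Aut(T)$ and $r\ge0$.  Assume that $V(T)\times E_r\Gamma$ is
covered by closed $\Gamma$-invariant sets $A_1,\dots,A_c$, none of which
contains two points $(t,x)$ and $(t',x)$ with $t\sim t'$.  Then there is
a finite loopless graph $G$ with $\chi(G)\le c$ and
$\Hom(T,G)\simeq E_r\Gamma$.
\end{prop}

\begin{proof}
By criticality every endomorphism of $T$ is surjective, hence an
automorphism.  Two bijections cannot differ at just one vertex, so all
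elements of $\Hom(T,T)$ are single-valued, and $\Hom(T,T)=\Gamma$.
Criticality also makes $T$ connected.  With $d=\abs{V(T)}$, any two
vertices of $T$, equal or not, are joined by a walk of positive length
at most~$d$.  The same then holds for any two vertices in the image of
an element of $\Hom(T,H)$, for every graph~$H$.

\emph{The graph.}
Choose $\delta>0$ with $1/\delta$ an integer greater than $2d+1$.  By
compactness we can take $\delta$ so small that no $A_i$ contains points
$(t,x)$ and $(t',x')$ with $t\sim t'$ and $\norm{x-x'}_\infty\le\delta$.
Let $Y$ be the graph on the points of $E_r\Gamma$ with coordinates in
$\delta\Z$, where $y\sim y'$ if $\norm{y-y'}_\infty\le\delta$.  In
particular every vertex of $Y$ has a loop.  Put
\[
G=(T\times Y)/\Gamma,
\]
two orbits of the diagonal action being adjacent if they have adjacent
representatives.  Giving $[t,y]$ the least $i$ with $(t,y)\in A_i$ is a
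proper colouring.  So $G$ is loopless and $\chi(G)\le c$.

\emph{The isomorphism $\Hom(T,G)\cong\Hom(T,Y)$.}
Let $\phi\in\Hom(T,G)$, and fix a representative $(t_0,y_0)$ of a vertex
in its image.  By lifting walks we find for every vertex of the image a
representative $(t,y)$ with $\norm{y-y_0}_\infty\le d\delta$.  Because
of \eqref{eq:far} and $(2d+1)\delta<1$, this representative is unique,
and adjacent vertices receive adjacent representatives.  This defines a
lift $\tilde\phi\in\Hom(T,T\times Y)$ of~$\phi$.

Any lift of $\phi$ has a translate with $(t_0,y_0)$ in its image, and by
the uniqueness just noted that translate is~$\tilde\phi$.  Thus the
lifts are the $\gamma\circ\tilde\phi$ with $\gamma\in\Gamma$.  Since
$\Hom(T,T)=\Gamma$, exactly one of them projects to the identity of~$T$.
It has the form $t\mapsto\{t\}\times\psi(t)$ with $\psi\in\Hom(T,Y)$.
Hence $\psi\mapsto\phi$ is an order preserving bijection.  Its inverse
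preserves order too, since an element below $\phi$ can be lifted inside
the lift of~$\phi$.

\emph{The equivalence $\Hom(T,Y)\simeq E_r\Gamma$.}
For $\emptyset\ne J\subset\Lambda$ let $Y_J$ be the subgraph induced on
the $y$ with $J\subset\supp y$.  The order ideals $\Hom(T,Y_{\{v\}})$,
$v\in\Lambda$, cover $\Hom(T,Y)$.  Indeed, any one point in the image of
$\psi$ has a coordinate equal to~$1$, and this coordinate is at least
$1-d\delta>0$ on the whole image.  The intersection of these ideals over
$v\in J$ is $\Hom(T,Y_J)$, which is empty unless $J$ is a face of
$E_r\Gamma$.  By the nerve theorem it remains to show that it is
contractible if $J$ is a face.

For $s=0,\delta,2\delta,\dots,2$ and $y\in V(Y_J)$ put
\[
R_s(y)(v)=\begin{cases}
\max\{y(v),\min\{s,1\}\},&v\in J,\\
\min\{y(v),2-s\},&v\notin J.
\end{cases}
\]
Thus we first raise the coordinates in $J$ to $1$ and then lower the
others to~$0$.  The support of $R_s(y)$ lies between $J$ and $\supp y$,
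and its largest coordinate is~$1$, so $R_s(y)\in V(Y_J)$.  If $y\sim y'$
and $\abs{s-s'}\le\delta$, then $R_s(y)\sim R_{s'}(y')$.  Consequently
\[
R_s\psi\le R_s\psi\cup R_{s+\delta}\psi\ge R_{s+\delta}\psi
\]
holds in $\Hom(T,Y_J)$ for all $\psi$ and all $s<2$, and the $R_s$
induce homotopic self-maps of this poset.  Now $R_0$ is the identity,
and $R_2$ is the constant map to the indicator function of~$J$, a looped
vertex of~$Y_J$.
\end{proof}

\subsection{Stable Kneser graphs}

\begin{thm}\label{thm:not-test}
Let $k\ge3$ and $n\ge k^2(k+1)$, with $n$ odd if $k=4$.  Let $r+1$ be
the largest power of two not exceeding~$k$.  Then there is a finite
graph $G$ such that $\Hom(SG_{n,k},G)$ is $(r-1)$-connected and
$\chi(G)<k+r+2$.  Hence $SG_{n,k}$ is not a homotopy test graph.
\end{thm}

\begin{proof}
Let $c=k+r+1$, so that $c\le2k$, and identify $\R^{k+r}$ with the
hyperplane $\one^\perp\subset\R^c$.  Proposition~\ref{prop:complement}
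provides linear isometric embeddings $\iota_x\colon W\to\one^\perp$,
depending continuously on $x\in E_rD_{2m}$, with
$\iota_{\gamma x}(\gamma p)=\iota_x(p)$.  With $v_S$ as in
Proposition~\ref{prop:vectors}, put
\[
A_i=\{(S,x)\colon\text{no coordinate of $\iota_x(v_S)$ is larger than
the $i$-th}\}.
\]
These $c$ sets are closed and invariant, and they cover
$V(SG_{n,k})\times E_rD_{2m}$.

Suppose that $A_i$ contains $(S,x)$ and $(S',x)$ with $S\sim S'$.  Let
$z=\iota_x(v_S)$ and $z'=\iota_x(v_{S'})$.  As $z\perp\one$ and
$z_i\one-z$ is non-negative, we have
\[
\norm z\le\norm{z_i\one-z}\le\norm{z_i\one-z}_1=cz_i,
\]
and likewise $\norm{z'}\le cz'_i$.  Proposition~\ref{prop:vectors} now
gives
\[
2k\mu\ge\norm{z+z'}\ge z_i+z_i'\ge\frac2{c\mu}.
\]
This says that $m\le ck(k+1)\le2k^2(k+1)\le2n$, which is false.

By Theorems \ref{thm:schrijver} and~\ref{thm:braun} we may therefore
apply Proposition~\ref{prop:realize}.  It yields a graph $G$ with
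$\chi(G)\le k+r+1$ for which $\Hom(SG_{n,k},G)\simeq E_rD_{2m}$ is
$(r-1)$-connected.
\end{proof}

\section{Final remarks}
Some lower bound on $n$ is necessary in Theorem~\ref{thm:not-test},
because the complete graphs $SG_{1,k}$ are homotopy test graphs.  Apart
from the condition $n\ge2$ in Braun's theorem, the size of $n$ enters
our proof only in its last inequality, which we have not tried to
optimize.  For $k\equiv3\pmod4$ the result of \cite{paths} is stronger
than ours, since it holds for all $n\ge2$ and with $r=1$.  For the other
parameters in Theorem~\ref{thm:not-test}, our argument leaves the range
$2\le n<k^2(k+1)$ undecided.

\end{document}
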